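\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sm}{\mathcal{S}_\mu}
\newcommand{\lr}{\lambda_\ell^{\mathrm{rad}}}

\title[Unique saturation and sharp collapse]{Unique saturation and sharp collapse for radial nodal solutions of a Lorentz--Minkowski mean curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial solutions with $\ell-1$ interior zeros of
\[
-\operatorname{div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\lambda u+\mu g(u)\quad\text{in }\mathcal B_R,\qquad u=0\quad\text{on }\partial\mathcal B_R,
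\]
where $g(s)s$ is comparable to $|s|^\gamma$ near zero and $\gamma>2$. Boscaggin, Colasuonno and Ziegele proved that, along subsequences $\mu\to+\infty$, such solutions either collapse to zero or approach some profile with slopes $\pm1$. Under the same hypotheses we show that, for large $\mu$, exactly one solution with $u(0)>0$ does not collapse. Its limit is unique and explicit, and the error is of exact order $1/\mu$. All the other solutions obey a universal pointwise bound, and they exist if and only if $\lambda<\lr$, or $\lambda=\lr$ and $\gamma>4$. For asymptotically homogeneous $g$ we also decide whether collapse takes place in $C^1([0,R])$, as those authors expected. It does when $\gamma$ is at most the Sobolev exponent, and it fails for every larger $\gamma$ and every $\lambda<\lr$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathcal B_R\subset\R^N$, $N\ge2$, be the ball of radius $R$ centered at the origin. This paper deals with radial solutions of
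\begin{equation}\label{main}
\begin{cases}
\displaystyle-\operatorname{div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\lambda u+\mu g(u)&\text{in }\mathcal B_R,\\[2mm]
u=0&\text{on }\partial\mathcal B_R,
\end{cases}
\end{equation}
where $\lambda\ge0$ is fixed and $\mu$ is large. Our standing assumptions are those of \cite{BCZ2}:
\begin{enumerate}
\item[$(g_1)$] $g:\R\to\R$ is locally Lipschitz continuous;
\item[$(g_2)$] for some $\gamma>2$ and $C_1,C_2>0$, one has $C_1|s|^\gamma\le g(s)s\le C_2|s|^\gamma$ near $s=0$;
\item[$(g_3)$] $g(s)s>0$ whenever $s\ne0$.
\end{enumerate}
We fix an integer $\ell\ge1$ and denote by $\Sm$ the set of radial solutions $u=u(r)$ of \eqref{main} with $u(0)>0$ and exactly $\ell-1$ zeros in $(0,R)$. The $\ell$-th radial Dirichlet eigenvalue of $-\Delta$ in $\mathcal B_R$ is denoted by $\lr$.

The operator in \eqref{main} gives the mean curvature of a spacelike graph in Lorentz--Minkowski space \cite{BS}. For $\lambda=0$ and large $\mu$, two positive radial solutions were found in \cite{BJT,CCR}, and pairs of nodal ones in \cite{BG,DW}. Boscaggin and Garrione \cite{BG} also identified $R-r$ as the only nontrivial limit of positive solutions, and pointed out that nodal solutions have polygonal limits. Exact counts of positive solutions are known on an interval \cite{Hu,ZF}, where the equation has a first integral.

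The closest results are due to Boscaggin, Colasuonno and Ziegele. In \cite{BCZ1} they showed that, for large $\mu$, the set $\Sm$ has at least one element, and at least two if $\lambda<\lr$. In \cite[Theorem 1.1]{BCZ2} they proved that any family $u_\mu\in\Sm$ has a subsequence of one of two kinds. Either it tends to zero uniformly, and in $C^1([\bar r,R])$ for some $\bar r<R$, or it tends to a piecewise affine function with slopes $\pm1$ and $\ell-1$ interior zeros. By \cite[Theorem 1.2]{BCZ2}, the second behaviour always occurs, and the first occurs if $\lambda<\lr$.

These theorems do not identify the limit when $\ell\ge2$, and they do not say how many solutions approach it, or how fast. Moreover, the authors state in \cite[Section 3]{BCZ2} that they expect collapsing families to satisfy $u_\mu'\to0$ uniformly on all of $[0,R]$. We settle these points.

Call a continuous function $U:[0,R]\to\R$ a \emph{balanced profile} if $U(0)>0$, $U(R)=0$, and there are points $0=s_0<s_1<\dots<s_{\ell-1}<R$ with the following two properties. On the $\ell$ intervals into which they divide $[0,R]$, the function $U$ is affine with successive slopes $-1,+1,-1,\dots$; and
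\begin{equation}\label{balance}
\int_{s_{i-1}}^{s_i}r^{N-1}g(U(r))\,dr=0\qquad\text{for }1\le i\le\ell-1 .
\end{equation}

\begin{theorem}\label{T1}
Assume $(g_1)$--$(g_3)$. There is exactly one balanced profile $U$. Moreover, there are $\mu_0,A,C>0$ such that the following holds for every $\mu\ge\mu_0$.
\begin{enumerate}
\item Exactly one element $u^{(l)}_\mu$ of $\Sm$ satisfies $u(0)>A\mu^{-1/\gamma}$, and
\begin{equation}\label{rate}
\frac1{C\mu}\le\|u^{(l)}_\mu-U\|_{L^\infty(0,R)}\le\frac C\mu .
\end{equation}
If $g\in C^1$, then in the class of radial functions $u_\mu^{(l)}$ is nondegenerate and has Morse index $\ell-1$.
\item Every other $u\in\Sm$ satisfies
\begin{equation}\label{universal}
|u(r)|+r|u'(r)|\le C\min\left\{\mu^{-1/\gamma},\,(\mu r^2)^{-1/(\gamma-2)}\right\}\qquad\text{for }0<r\le R .
\end{equation}
\end{enumerate}
\end{theorem}

We call $u_\mu^{(l)}$ the \emph{large} solution and the other elements of $\Sm$ \emph{small}. Theorem \ref{T1} contains \cite[Theorem 1.1]{BCZ2}, and it gives $C^1$ collapse on $[\bar r,R]$ for every $\bar r>0$. The profile is found by solving \eqref{balance} one corner at a time. For example, if $N=3$, $\ell=2$ and $g(s)=|s|s$, then $U(0)=R/(1+2x)$, where $x\approx0.391$ is the positive root of $10x^3+15x^4+6x^5=1$.

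It is asked in \cite{BCZ2} whether large nodal solutions have a minimizing characterization. If $g\in C^1$ and $\ell\ge2$, the index computation shows that they are not local minimizers of the action, even among radial functions.

Our second result turns the sufficient condition for collapse of \cite{BCZ1,BCZ2} into a characterization.

\begin{theorem}\label{T2}
Assume $(g_1)$--$(g_3)$ and let $\mu$ be sufficiently large. Then $\Sm$ contains a small solution if and only if
\[
\lambda<\lr,\qquad\text{or}\qquad\lambda=\lr\ \text{ and }\ \gamma>4 .
\]
In all the other cases $\Sm$ consists of exactly one solution.
\end{theorem}

The exponent $4$ also appears in \cite{BCZ1}, as a restriction in a linking argument at resonance.

Estimate \eqref{universal} does not control $u'$ in the core $r\lesssim\mu^{-1/\gamma}$. What happens there depends on the Sobolev exponent $2^*=2N/(N-2)$, with $2^*=+\infty$ if $N=2$. For this part we also assume:
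\begin{enumerate}
\item[$(g_4)$] $g(s)/(|s|^{\gamma-2}s)$ has a limit $\kappa>0$ as $s\to0$.
\end{enumerate}

\begin{theorem}\label{T3}
Assume $(g_1)$--$(g_4)$.
\begin{enumerate}
\item If $\gamma\le2^*$, every family of small solutions tends to zero in $C^1([0,R])$ as $\mu\to+\infty$. If $\gamma<2^*$, small solutions satisfy $\|u\|_{C^1([0,R])}\le C\mu^{-1/(\gamma-2)}$ for large $\mu$.
\item If $\gamma>2^*$ and $\lambda<\lr$, there is $c>0$ such that, for every large $\mu$, some small solution satisfies
\begin{equation}\label{spike}
u(0)\ge c\mu^{-1/\gamma}\qquad\text{and}\qquad\|u'\|_{L^\infty(0,R)}\ge c .
\end{equation}
If $\lambda\ge0$ is small enough, all small solutions satisfy \eqref{spike}.
\end{enumerate}
\end{theorem}

Thus the expectation of \cite{BCZ2} is correct up to and including the critical exponent, and false beyond it. Part (2) also shows that the exponent $1/\gamma$ in Theorem \ref{T1} is optimal. In the subcritical model case the count is complete.

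\begin{corollary}\label{C4}
Let $\lambda=0$ and $g(s)=|s|^{\gamma-2}s$ with $2<\gamma<2^*$. Then $\Sm$ has exactly two elements for all large $\mu$.
\end{corollary}

We do not count the small solutions in other cases, and we leave open the question of $C^1$ collapse when $\lambda=\lr$ and $\gamma>\max\{4,2^*\}$.

We now describe the proofs and the ideas they borrow. The monotone energy, the rescaling of the momentum by $1/\mu$ and the resulting limit system are taken from \cite{BCZ2}. The first new ingredient is a bound for the length of a nodal interval in terms of the local energy. It separates small from large solutions without compactness, and it gives \eqref{universal}. This estimate is analogous to the universal bounds for semilinear problems with a bounded number of zeros \cite{BPQ}; a bound of order $\mu^{-1/(\gamma-2)}$ near $r=R$ already occurs in the proof in \cite{BCZ2}.

The second ingredient is the strict monotonicity of the $\ell$-th zero with respect to $u(0)$. As in classical uniqueness proofs \cite{Kw}, we compare the derivative of the solution with respect to $u(0)$ with $u'$, through a Wronskian. Here the linearized equation becomes singular at the corners of $U$. The Wronskian nevertheless has a continuous limit, which yields a recursion with positive coefficients that does not involve $g'$.

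Theorem \ref{T3} reflects the role of $2^*$ for entire solutions. These exist in the supercritical case \cite{BDD,Az}, where the ground state is unique \cite{Luo}, while positive ones are excluded otherwise \cite{Az,MWWY}. We do not use these results. We do follow Azzollini \cite{Az} in using a Pohozaev function to show that small data give positive solutions when $\gamma>2^*$, and in viewing the equation as a perturbation of the Lane--Emden equation.

Section \ref{s2} sets up the shooting problem. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains the proofs of Theorem \ref{T3} and Corollary \ref{C4}.

\section{Preliminaries}\label{s2}

Throughout, $\mu\ge1$. The letters $c,C$ denote positive constants, independent of $\mu$ and of the solution, which may change from line to line.

\subsection{The radial shooting problem}

Solutions of \eqref{main} and balanced profiles take values in $[-R,R]$. Hence we may replace $g$ by $\chi g+(1-\chi)|s|^{\gamma-2}s$, where $0\le\chi\le1$ is a smooth cut-off equal to $1$ on $[-R,R]$. After changing $C_1$ and $C_2$, we then have
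\begin{equation}\label{global}
C_1|s|^\gamma\le g(s)s\le C_2|s|^\gamma\qquad\text{for all }s\in\R .
\end{equation}
Put $f(s)=\lambda s+\mu g(s)$, and let $F,G$ be the primitives of $f,g$ vanishing at $0$. With $p=u'/\sqrt{1-u'^2}$ and $\psi(p)=p/\sqrt{1+p^2}$, the radial Cauchy problem is
\begin{equation}\label{ivp}
u'=\psi(p),\qquad (r^{N-1}p)'=-r^{N-1}f(u),\qquad u(0)=\alpha>0,\quad p(0)=0 .
\end{equation}
It has a unique solution $u_\alpha$ on $[0,\infty)$; see \cite[Section 3.1]{BG} and \cite[Lemma 2.1]{BCZ2}. By the Arzel\`a--Ascoli theorem and uniqueness, $u_\alpha$ depends continuously in $C^1_{\rm loc}$ on $\alpha$ and on $f$, for the locally uniform convergence of $f$. If $g\in C^1$, the dependence on $\alpha$ is $C^1$.

All zeros of $u_\alpha$ are simple, so the $k$-th zero $z_k(\alpha)\in(0,+\infty]$ is a continuous function of $\alpha$. We have $u_\alpha\in\Sm$ if and only if $z_\ell(\alpha)=R$. Since $|u'|<1$, we also have $z_1(\alpha)>\alpha$.

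\subsection{Energy and amplitude}

Let $K=K(p)=\sqrt{1+p^2}-1$. Then
\begin{equation}\label{elem}
p^2=K(K+2),\qquad \frac K{1+K}\le\psi(p)^2\le p\psi(p)\le2K,
\end{equation}
and the last inequality is strict for $p\ne0$. The energy $E=K(p)+F(u)$ satisfies $E'=-\frac{N-1}r\,p\psi(p)$. Therefore
\begin{equation}\label{mono}
E\ \text{ is nonincreasing},\qquad r^{2N-2}E\ \text{ is nondecreasing}.
\end{equation}
In particular $E>0$. For $\beta\in\R$, the Pohozaev function $P_\beta=r^NE+\beta r^{N-1}up$ satisfies
\begin{equation}\label{poho}
P_\beta'=r^{N-1}\big[NK-(N-1-\beta)p\psi(p)+NF(u)-\beta uf(u)\big].
\end{equation}

Set $\Phi(t)=\lambda t^2+\mu t^\gamma$ and define the \emph{amplitude} $m(r)>0$ by $\Phi(m(r))=E(r)$. It is continuous and nonincreasing. By \eqref{global}, both $F(s)$ and $sf(s)$ are comparable to $\Phi(|s|)$. Moreover $\Phi(\theta t)\ge\theta^2\Phi(t)$ for $\theta\ge1$, so an inequality $\Phi(s)\le C\Phi(t)$ implies $s\le C't$. Consequently
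\begin{equation}\label{amp}
|u(r)|\le Cm(r),\qquad c\alpha\le m(0)\le C\alpha .
\end{equation}

\subsection{Polygonal trajectories}\label{zig}

For $\alpha>0$ we construct a function $U_\alpha$, starting from $s_0=0$ and $U_\alpha(0)=\alpha$. Suppose that it is defined up to $s_{i-1}$, with $(-1)^{i-1}U_\alpha(s_{i-1})>0$. Continue it with slope $(-1)^i$, and let $Z_i(\alpha)$ be the point where it vanishes. The function
\[
r\mapsto(-1)^{i-1}\int_{s_{i-1}}^rt^{N-1}g(U_\alpha)\,dt
\]
increases up to $Z_i(\alpha)$ and then decreases strictly to $-\infty$. We let $s_i>Z_i(\alpha)$ be its only zero in $(s_{i-1},\infty)$, and iterate.

The function $W_\alpha(r)=-\int_0^rt^{N-1}g(U_\alpha)\,dt$ has sign $(-1)^i$ on $(s_{i-1},s_i)$, and $W_\alpha'(s_i)$ has sign $(-1)^{i+1}$ for $i\ge1$. The balanced profiles are precisely the restrictions to $[0,R]$ of those $U_\alpha$ for which $Z_\ell(\alpha)=R$.

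\section{Proof of Theorem \ref{T1}}\label{s3}

\subsection{The gap between small and large solutions}

\begin{lemma}\label{Llength}
There is $L>0$ such that, if $u_\alpha$ has at most $\ell$ zeros in $(0,r]$, then
\[
r\le L\Big(m(r)+\big(\mu\, m(r)^{\gamma-2}\big)^{-1/2}\Big).
\]
\end{lemma}

\begin{proof}
Write $e=E(r)$ and $m=m(r)$. On $[r/2,r]$, \eqref{mono} gives $e\le E\le4^{N-1}e$, whence $|u|\le Cm$ and $|p|\le C(e+\sqrt e)$. There is an open interval $I\subset[r/2,r]$, of length at least $r/(2\ell+2)$, on which $u\ne0$. On $I$ the function $v(t)=t^{N-1}p(t)$ is strictly monotone, so $u'$ changes sign at most once. Hence
\[
\int_I|u'|\le Cm,\qquad\int_I|v'|\le Cr^{N-1}(e+\sqrt e).
\]
At each point of $I$, either $K\ge e/2$ or $F(u)\ge e/2$. In the first case $|u'|\ge c\min\{1,\sqrt e\}$ by \eqref{elem}. In the second case $uf(u)\ge ce$, so $|v'|\ge cr^{N-1}e/m$. Each of the two sets therefore has measure at most $Cm(1+e^{-1/2})$. Since $e\ge\mu m^\gamma$, the lemma follows.
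\end{proof}

\begin{proposition}\label{Pgap}
There are $b\in(0,1)$ and $A,C>0$ with the following property. If $\rho\in(0,R]$ and $u_\alpha$ has at most $\ell$ zeros in $(0,\rho]$, then either $\alpha\ge b\rho$, or $\alpha\le A\mu^{-1/\gamma}$ and
\begin{equation}\label{small}
E\le C,\qquad |u|+r|p|\le C\min\left\{\mu^{-1/\gamma},(\mu r^2)^{-1/(\gamma-2)}\right\}\qquad\text{on }(0,\rho].
\end{equation}
In particular,
\begin{equation}\label{gap}
A\mu^{-1/\gamma}<\alpha<b\rho\quad\Longrightarrow\quad z_\ell(\alpha)<\rho .
\end{equation}
\end{proposition}

\begin{proof}
If $2Lm(\rho)\ge\rho$, then $\alpha\ge cm(0)\ge b\rho$ by \eqref{amp}. Otherwise there is $r_1\in(0,\rho)$ with $r_1=2Lm(r_1)$. Lemma \ref{Llength} at $r_1$ gives $\mu\, m(r_1)^\gamma\le1$. Since $u$ is $1$-Lipschitz,
\[
\alpha\le|u(r_1)|+r_1\le Cm(r_1)\le A\mu^{-1/\gamma}.
\]
It follows that $m\le m(0)\le C\mu^{-1/\gamma}$ and $E\le C$ everywhere. Thus $m\le C(\mu m^{\gamma-2})^{-1/2}$, and Lemma \ref{Llength} yields $\mu\, m(r)^{\gamma-2}r^2\le C$ on $(0,\rho]$. Finally, by \eqref{elem},
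\[
r^2p^2\le Cr^2E=Cm^2\big(\lambda r^2+\mu m^{\gamma-2}r^2\big)\le Cm^2 .
\]
Together with \eqref{amp}, this proves \eqref{small}.
\end{proof}

\subsection{Convergence to polygonal trajectories}

In the next two lemmas we consider sequences $\mu_n\to\infty$, $\alpha_n\to\alpha>0$ and $g_n\to g$ locally uniformly, where each $g_n$ is locally Lipschitz and satisfies a bound of the form \eqref{global}. Let $(u_n,p_n)$ be the corresponding solutions of \eqref{ivp}, let $z_\ell^n$ be the $\ell$-th zero of $u_n$, and set
\[
w_n=\frac{r^{N-1}p_n}{\mu_n},\qquad \tilde f_n(s)=g_n(s)+\frac{\lambda s}{\mu_n},\qquad\text{so that}\qquad w_n'=-r^{N-1}\tilde f_n(u_n).
\]
We use the notation of Section \ref{zig} for the value $\alpha$, and we fix $T\in(Z_\ell(\alpha),s_\ell)$.

\begin{lemma}\label{Lconv}
We have $u_n\to U_\alpha$ in $C([0,T])$, $w_n\to W_\alpha$ in $C^1([0,T])$ and $z_\ell^n\to Z_\ell(\alpha)$. For large $n$, the zeros of $w_n$ in $[0,T]$ are points $0=s_0^n<\dots<s^n_{\ell-1}$ with $s_i^n\to s_i$, and
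\begin{equation}\label{lowp}
|p_n(r)|\ge c\mu_n\min_i|r-s_i^n|\qquad\text{on }[0,T].
\end{equation}
If $g_n=g$ for all $n$, then, with $\delta_n=\mu_n^{-1}+|\alpha_n-\alpha|$,
\begin{equation}\label{quant}
\|u_n-U_\alpha\|_{L^\infty(0,T)}+|z_\ell^n-Z_\ell(\alpha)|=O(\delta_n).
\end{equation}
\end{lemma}

\begin{proof}
Along a subsequence, $u_n\to U$ uniformly and $w_n\to W$ in $C^1$, with $U(0)=\alpha$, $W(0)=0$ and $W'=-r^{N-1}g(U)$. On $\{W\ne0\}$ we have $u_n'\to\operatorname{sign}W$ locally uniformly, so $U'=\operatorname{sign}W$ there.

The energies divided by $\mu_n$ converge on $(0,T]$ to $\mathcal E=r^{1-N}|W|+G(U)$. This function is positive near $0$, and $r^{2N-2}\mathcal E$ is nondecreasing by \eqref{mono}. Hence $\mathcal E>0$ on $(0,T]$. At a positive zero of $W$ we thus have $U\ne0$ and $W'\ne0$. Also, $W<0$ for small $r>0$. So $W$ has finitely many zeros and changes sign at each interior one. This means that $U$ obeys the recursion of Section \ref{zig}. Therefore $(U,W)=(U_\alpha,W_\alpha)$, and the whole sequence converges.

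Near $0$ we have $\tilde f_n(u_n)\ge c$, so $|p_n|\ge c\mu_nr$. Near $s_1,\dots,s_{\ell-1}$ we have $|w_n'|\ge c$, and elsewhere $|w_n|\ge c$. This gives the claims on the zeros of $w_n$, and \eqref{lowp}. Near each zero of $U$ the derivatives $u_n'$ tend uniformly to $\pm1$, so $z^n_\ell\to Z_\ell(\alpha)$.

Now let $g_n=g$. By \eqref{lowp},
\[
\int_0^T(1-|u_n'|)\,dr\le\int_0^T\frac{dr}{1+p_n^2}\le\frac C{\mu_n}.
\]
For $1\le i<\ell$ put $d_i=|s_i^n-s_i|$ and $t_i=\min\{s_i^n,s_i\}$, and put $t_\ell=T$. In $[0,t_i]$, the set where $\operatorname{sign}u_n'\ne U'$ has measure $\sum_{j<i}d_j$. Since $g$ is locally Lipschitz, we obtain
\begin{equation}\label{ind}
|u_n-U|+|w_n-W|\le C\Big(\delta_n+\sum_{j<i}d_j\Big)\qquad\text{on }[0,t_i].
\end{equation}
For $i<\ell$, one of the numbers $w_n(t_i)$, $W(t_i)$ is zero, and the other has modulus at least $cd_i$. By \eqref{ind} and induction, $d_i\le C\delta_n$. Then \eqref{ind} with $i=\ell$ gives \eqref{quant}, because $|z_\ell^n-Z_\ell(\alpha)|=|U(z_\ell^n)|$.
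\end{proof}

\subsection{Monotonicity of the shooting map}

\begin{lemma}\label{Llin}
Assume in addition that $g_n\in C^1$ and that the derivatives $g_n'$ are locally uniformly bounded. Let $h_n$ be the derivative of $u_n$ with respect to the initial value. Then the derivative of the $\ell$-th zero, namely $-h_n(z_\ell^n)/u_n'(z_\ell^n)$, tends to a number $\tau_\ell\ge1$. For large $n$, the function $h_n$ has exactly $\ell-1$ zeros in $[0,T]$, and they converge to $s_1,\dots,s_{\ell-1}$.
\end{lemma}

\begin{proof}
Write $U=U_\alpha$ and $W=W_\alpha$, and let $k_n$ be the derivative of $w_n$ with respect to the initial value. Then $h_n(0)=1$, $k_n(0)=0$ and
\begin{equation}\label{lin}
h_n'=\mu_nr^{1-N}\psi'(p_n)k_n,\qquad k_n'=-r^{N-1}\tilde f_n'(u_n)h_n .
\end{equation}

\emph{Step 1: compactness.} From \eqref{lin} we get
\[
|k_n(r)|\le Cr^N\max_{[0,r]}|h_n|,\qquad |h_n'(r)|\le C\mu_nr\psi'(p_n(r))\max_{[0,r]}|h_n| .
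\]
Recall that $\psi'(p)=(1+p^2)^{-3/2}$. By \eqref{lowp}, the integral of $\mu_nr\psi'(p_n)$ over $[0,T]$ is bounded. Its integral outside any fixed neighbourhood of $\{s_1,\dots,s_{\ell-1}\}$ is $O(1/\mu_n)$; near the origin this is due to the factor $r$.

By Gronwall's inequality $h_n$ is bounded, and so the $k_n$ are equi-Lipschitz. Along a subsequence, $k_n\to k$ uniformly, and $h_n$ converges to a constant $(-1)^{i-1}\tau_i$ locally uniformly on each arc $(s_{i-1},s_i)\cap[0,T]$. On the first arc the convergence holds up to $r=0$, and $\tau_1=1$.

\emph{Step 2: the Wronskian.} Put
\[
y_n=w_n'-\frac{N-1}rw_n=\frac{r^{N-1}p_n'}{\mu_n},\qquad \omega_n=y_nh_n-u_n'k_n .
\]
We have $y_n'=-r^{N-1}\tilde f_n'(u_n)u_n'+(N-1)r^{-2}w_n$ and, by \eqref{lin}, $y_nh_n'=u_n''k_n$. The terms containing $\tilde f_n'$ cancel in $\omega_n'$, leaving
\[
\omega_n'=(N-1)r^{-2}w_nh_n,\qquad\omega_n(0)=0 .
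\]
Since $|w_n|\le Cr^N$, the functions $\omega_n$ converge uniformly to a continuous function $\omega$. On the $j$-th arc $w_nh_n\to-\tau_j|W|$, so
\begin{equation}\label{om}
\omega(s_i)=-(N-1)\sum_{j=1}^i\tau_j\int_{s_{j-1}}^{s_j}\frac{|W|}{r^2}\,dr\qquad\text{for }1\le i<\ell .
\end{equation}

\emph{Step 3: matching at the corners.} Passing to the limit in the definition of $\omega_n$, we find on the $i$-th arc
\[
\omega=(-1)^{i-1}\Big[\Big(W'-\frac{N-1}rW\Big)\tau_i+k\Big].
\]
Let $r\to s_i$ from both sides. Since $W(s_i)=0$ and $W'(s_i)$ has sign $(-1)^{i+1}$,
\begin{equation}\label{match}
\omega(s_i)=|W'(s_i)|\tau_i-(-1)^ik(s_i)=-|W'(s_i)|\tau_{i+1}+(-1)^ik(s_i).
\end{equation}
Adding the two expressions and using \eqref{om}, we get
\[
\tau_{i+1}=\tau_i+\frac{2(N-1)}{|W'(s_i)|}\sum_{j=1}^i\tau_j\int_{s_{j-1}}^{s_j}\frac{|W|}{r^2}\,dr .
\]
Hence $1=\tau_1<\dots<\tau_\ell$, and these numbers do not depend on the subsequence. Since $u_n'(z_\ell^n)\to(-1)^\ell$, the first claim follows.

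Subtracting the two expressions in \eqref{match} gives $2(-1)^ik(s_i)=|W'(s_i)|(\tau_i+\tau_{i+1})\ne0$. By \eqref{lin}, for large $n$ the function $h_n$ is strictly monotone on a fixed neighbourhood of $s_i$. Its limits on the arcs are nonzero and alternate in sign, so the second claim follows.
\end{proof}

\begin{proposition}\label{Pmono}
Let $\Lambda\subset(0,\infty)$ be a compact interval. For all large $\mu$, the function $z_\ell$ is finite on $\Lambda$ and
\begin{equation}\label{expand}
z_\ell(\alpha')-z_\ell(\alpha)\ge\tfrac12(\alpha'-\alpha)\qquad\text{for }\alpha<\alpha'\text{ in }\Lambda .
\end{equation}
Moreover, $Z_\ell$ is strictly increasing on $(0,\infty)$.
\end{proposition}

\begin{proof}
Finiteness follows from Lemma \ref{Lconv}. Take $\varrho\in C_c^\infty(-1,1)$ with $\varrho\ge0$ and $\int\varrho=1$, and set
\[
g^{[j]}(s)=\int g(se^{t/j})\varrho(t)\,dt,\qquad j\ge1 .
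\]
These functions satisfy bounds of the form \eqref{global}, are locally equi-Lipschitz, and converge locally uniformly to $g$. They are of class $C^1$, because for $s\neq0$
\[
(g^{[j]})'(s)=-\frac js\int g(se^{t/j})\varrho'(t)\,dt=O(|s|^{\gamma-2}).
\]
There are $\mu_0$ and $j_0$ such that, for $\mu\ge\mu_0$ and $j\ge j_0$, the $\ell$-th zero for the nonlinearity $g^{[j]}$ is finite and has derivative at least $1/2$ on $\Lambda$. Indeed, otherwise we would find sequences $\mu_n,j_n\to\infty$ and $\alpha_n\to\alpha\in\Lambda$ contradicting Lemma \ref{Lconv} or Lemma \ref{Llin}.

Integrating over $[\alpha,\alpha']$ and letting $j\to\infty$ with $\mu$ fixed, we obtain \eqref{expand}. Letting then $\mu\to\infty$ gives the same inequality for $Z_\ell$, and $\Lambda$ is arbitrary.
\end{proof}

\subsection{Conclusion of the proof}

Let $\Lambda=[bR/2,R]$ and let $\mu$ be large. By \eqref{gap}, $z_\ell(bR/2)<R$, while $z_\ell(R)>R$. By Proposition \ref{Pmono}, there is exactly one $\alpha_\mu\in\Lambda$ with $z_\ell(\alpha_\mu)=R$. We set $u_\mu^{(l)}=u_{\alpha_\mu}$. Any other element of $\Sm$ has $u(0)<bR/2$. By Proposition \ref{Pgap} it satisfies $u(0)\le A\mu^{-1/\gamma}$ and \eqref{small} on $(0,R]$. This gives \eqref{universal}, since $|u'|\le|p|$.

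By Lemma \ref{Lconv}, every cluster point $\alpha_*$ of $\alpha_\mu$ satisfies $Z_\ell(\alpha_*)=R$. Since $Z_\ell$ is strictly increasing, there is exactly one balanced profile, namely $U=U_{\alpha_*}$, and $\alpha_\mu\to\alpha_*$.

Take any sequence $\mu_n\to\infty$. Estimate \eqref{quant}, with the constant initial value $\alpha_*$, gives $|z_\ell(\alpha_*)-R|=O(1/\mu_n)$. By \eqref{expand}, $|\alpha_{\mu_n}-\alpha_*|=O(1/\mu_n)$. A second application of \eqref{quant} proves the upper bound in \eqref{rate}.

For the lower bound, \eqref{ivp} gives $|p|\le C\mu r$. Hence $|(u_\mu^{(l)})'|\le1/2$ on an interval $[0,c/\mu]$, on which $U'=-1$. The difference $u^{(l)}_\mu-U$ therefore varies by at least $c/(2\mu)$ there.

Finally, let $g\in C^1$ and $u=u^{(l)}_\mu$. By \eqref{lin}, the derivative $h$ with respect to the initial value is the regular solution of the radial linearized equation
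\[
\big(r^{N-1}(1-u'^2)^{-3/2}h'\big)'+r^{N-1}f'(u)h=0 .
\]
By Lemma \ref{Llin} with $g_n=g$, for large $\mu$ it has exactly $\ell-1$ zeros in $(0,R)$, and $h(R)\ne0$. By Sturm's oscillation theorem, the radial Dirichlet linearization has exactly $\ell-1$ negative eigenvalues and trivial kernel. \qed

\section{Proof of Theorem \ref{T2}}\label{s4}

Let $J_\lambda$ be the regular radial solution of $-\Delta J_\lambda=\lambda J_\lambda$ with $J_\lambda(0)=1$, and let $J=J_{\lr}$. We shall regard a solution of \eqref{ivp} as a solution of the linear equation
\begin{equation}\label{SL}
(r^{N-1}Du')'+r^{N-1}qu=0,\qquad D=1+K(p),\qquad q=\frac{f(u)}u,
\end{equation}
where $q=\lambda$ at the zeros of $u$.

\subsection{Existence of small solutions}

Fix $\mu$ so large that $2A\mu^{-1/\gamma}<bR$. By \eqref{gap}, $z_\ell(2A\mu^{-1/\gamma})<R$. By continuity, it suffices to show that $z_\ell(\alpha)>R$ for small $\alpha$.

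As $\alpha\to0$ we have $u_\alpha/\alpha\to J_\lambda$ in $C^1_{\rm loc}$. If $\lambda<\lr$, then $J_\lambda$ has at most $\ell-1$ zeros in $(0,R]$, and we are done.

Let $\lambda=\lr$ and $\gamma>4$, so that $z_\ell(\alpha)\to R$. Integrate the derivative of $r^{N-1}(pJ-uJ')$ over $(0,R)$. Since $p-u'=\frac12u'^3+O(|u'|^5)$ and $g(u_\alpha)=o(\alpha^3)$, we find
\begin{align*}
-R^{N-1}u_\alpha(R)J'(R)&=\int_0^Rr^{N-1}\big[(p-u_\alpha')J'-\mu g(u_\alpha)J\big]\,dr\\
&=\frac{\alpha^3}2\int_0^Rr^{N-1}J'^4\,dr+o(\alpha^3)>0 .
\end{align*}
Near $R$ the derivative $u_\alpha'$ has the sign of $J'(R)$, and $u_\alpha(R)$ has the opposite sign. Hence $z_\ell(\alpha)>R$.

\subsection{Nonexistence of small solutions}

Let $\lambda\ge\lr$ and let $u\in\Sm$ be small. Among the $\ell$ open nodal intervals of $J$ in $(0,R)$, there is one, say $I$, on which $u\ne0$. On $I$ we have Picone's identity
\[
\Big(r^{N-1}\frac{pJ^2}u\Big)'=r^{N-1}\Big[DJ'^2-qJ^2-D\Big(J'-\frac{Ju'}u\Big)^2\Big].
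\]
The function $r^{N-1}pJ^2/u$ tends to zero at both ends of $I$, because the zeros of $u$ are simple. Also, $\int_Ir^{N-1}J'^2=\lr\int_Ir^{N-1}J^2$. Put $\xi=u^2+r^2p^2$. Using $K\le p^2/2$ and $|J'|\le Cr$, we obtain
\begin{equation}\label{picone}
\int_Ir^{N-1}\big(\lambda-\lr+C_1\mu|u|^{\gamma-2}\big)J^2\le\int_Ir^{N-1}KJ'^2\le C\int_Ir^{N-1}\xi .
\end{equation}
By \eqref{small}, $\xi\le C\mu^{-2/\gamma}$. So \eqref{picone} is impossible for large $\mu$ if $\lambda>\lr$.

Now let $\lambda=\lr$ and $\gamma\le4$. By \eqref{small}, we have $1\le D\le C$ and $0\le r^2q\le C$. Test \eqref{SL} on $I$ with $\chi^2u$, where $\chi=rJ^2$. Young's inequality gives
\[
\int_Ir^{N-1}\chi^2u'^2\le C\int_Ir^{N-1}(\chi'^2+q\chi^2)u^2\le C\int_Ir^{N-1}J^2u^2 .
\]
Since $p=Du'$, it follows that $\int_Ir^{N-1}J^4\xi\le C\int_Ir^{N-1}J^2u^2$.

From $ru'=rp/D$ and $r(rp)'=-(N-2)rp-r^2qu$ we get $|r\xi'|\le C\xi$. Thus the values of $\xi$ on any fixed compact subinterval of $(0,R]$ are comparable. On $\overline I$, the function $J$ vanishes only at the nonzero endpoints, so $\int_Ir^{N-1}\xi\le C\int_Ir^{N-1}J^4\xi$. With \eqref{picone}, this yields
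\[
\mu\int_Ir^{N-1}|u|^{\gamma-2}J^2\le C\int_Ir^{N-1}u^2J^2 .
\]
For large $\mu$ we have $|u|\le1$, hence $|u|^{\gamma-2}\ge u^2$, and we reach a contradiction. The last assertion of Theorem \ref{T2} follows from Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T3}}\label{s5}

\subsection{The subcritical and critical cases}\label{sub}

Let $\gamma\le2^*$, and let $u_n\in\mathcal S_{\mu_n}$ be small solutions with $\mu_n\to\infty$. Put $\alpha_n=u_n(0)$. We claim that
\begin{equation}\label{epszero}
\mu_n\alpha_n^\gamma\to0 .
\end{equation}
This implies that the initial energy tends to zero. Since $u'^2\le2E(0)$ by \eqref{elem} and \eqref{mono}, it gives $u_n\to0$ in $C^1([0,R])$.

If \eqref{epszero} fails, then $\mu_n^{1/\gamma}\alpha_n$ has a finite positive limit along a subsequence. By $(g_4)$, the functions $\mu_n^{1/\gamma}u_n(\mu_n^{-1/\gamma}t)$ converge in $C^1_{\rm loc}([0,\infty))$ to a solution $(V,p)$ of \eqref{ivp} with $f(s)=\kappa|s|^{\gamma-2}s$. This solution has at most $\ell-1$ zeros and, by \eqref{small},
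\begin{equation}\label{decay}
|V(t)|+t|p(t)|\le Ct^{-2/(\gamma-2)}.
\end{equation}
Let $P=P_{N/\gamma}$ be its Pohozaev function. The condition $\gamma\le2^*$ is equivalent to $N-1-N/\gamma\le N/2$. By \eqref{poho} and \eqref{elem},
\[
P'=t^{N-1}\big[NK-(N-1-N/\gamma)p\psi(p)\big]>0\qquad\text{wherever }p\ne0 .
\]
Thus $P$ increases from $0$ to a limit $P_\infty>0$. On the other hand, \eqref{decay} gives $|P|\le Ct^{N-2\gamma/(\gamma-2)}$. If $\gamma<2^*$, the exponent is negative and we have a contradiction.

If $\gamma=2^*$, then $P_\infty$ is finite. Put $\nu=(N-2)/2=2/(\gamma-2)=N/\gamma$. As functions of $\log t$, the quantities $y=t^\nu V$ and $x=t^{\nu+1}p$ are bounded and solve
\[
\dot y=\nu y+\frac x{\sqrt{1+p^2}},\qquad\dot x=-\nu x-\kappa|y|^{\gamma-2}y,
\]
with $p\to0$ at $+\infty$. A sequence of translates of $y$ converges to a solution $\bar y$ of $\ddot{\bar y}=\nu^2\bar y-\kappa|\bar y|^{\gamma-2}\bar y$ on $\R$. It does not change sign, because $V$ has finitely many zeros. Passing to the limit in $P=t^NK+\nu xy+\frac\kappa\gamma|y|^\gamma$ gives
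\[
\frac12\dot{\bar y}^2-\frac{\nu^2}2\bar y^2+\frac\kappa\gamma|\bar y|^\gamma=P_\infty>0 .
\]
Each positive level set of this Hamiltonian is a periodic orbit surrounding the origin. Hence $\bar y$ changes sign. This contradiction proves \eqref{epszero}.

Now let $\gamma<2^*$. For a solution of \eqref{ivp} set $\varepsilon=\mu\alpha^\gamma$, $\sigma=(\mu\alpha^{\gamma-2})^{1/2}$ and $V(t)=u_\alpha(t/\sigma)/\alpha$. Then $V(0)=1$, $V'(0)=0$ and
\begin{equation}\label{LE}
-\Big(\frac{t^{N-1}V'}{\sqrt{1-\varepsilon V'^2}}\Big)'=t^{N-1}\big(\lambda\sigma^{-2}V+\alpha^{1-\gamma}g(\alpha V)\big).
\end{equation}
For small solutions, \eqref{universal} becomes $|V|+t|V'|\le Ct^{-2/(\gamma-2)}$ on $(0,\sigma R]$.

Suppose that $\sigma\to\infty$ along a sequence of small solutions with $\mu\to\infty$. Since $\varepsilon\to0$, the limit is a radial solution of $-\Delta V=\kappa|V|^{\gamma-2}V$ in $\R^N$ with $V(0)=1$ and the same decay. The function
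\[
t^N\Big(\frac12V'^2+\frac\kappa\gamma|V|^\gamma\Big)+\frac N\gamma t^{N-1}VV'
\]
then vanishes at $0$ and at $\infty$. Its derivative is $\big(\frac N\gamma-\frac{N-2}2\big)t^{N-1}V'^2$, which is nonnegative and not identically zero. This is impossible, so $\sigma\le C$, that is, $\alpha\le C\mu^{-1/(\gamma-2)}$. Then $E(0)\le C\alpha^2$, and \eqref{elem} and \eqref{amp} give $\|u\|_{C^1}\le C\alpha$. Part (1) is proved.

\subsection{The supercritical case}

Let $\gamma>2^*$, so that $N\ge3$, and let $\lambda<\lr$. It is enough to prove the first inequality in \eqref{spike}. Indeed, if $u(0)\ge a\mu^{-1/\gamma}$, then \eqref{universal} gives $|u(t\mu^{-1/\gamma})|\le\frac a2\mu^{-1/\gamma}$ for a large fixed $t$, and hence $\|u'\|_{L^\infty}\ge a/(2t)$.

We shall find $a>0$ and, for large $\mu$, a value
\begin{equation}\label{goal}
\hat\alpha\in[a\mu^{-1/\gamma},2A\mu^{-1/\gamma}]\qquad\text{with}\qquad z_\ell(\hat\alpha)>R .
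\end{equation}
Since $z_\ell(2A\mu^{-1/\gamma})<R$ by \eqref{gap}, continuity then provides a small solution with $u(0)>\hat\alpha$.

\smallskip
\emph{Step 1: a Pohozaev inequality.} Fix $\beta$ with $N/\gamma<\beta<(N-2)/2$. Since $N-1-\beta>N/2$, there are $e_0,c_0>0$ such that
\[
NK-(N-1-\beta)p\psi(p)+c_0\psi(p)^2\le0\qquad\text{whenever }K\le e_0 .
\]
By $(g_4)$, $NG(s)\le\beta sg(s)$ for small $|s|$. If $\alpha\le2A\mu^{-1/\gamma}$ and $\mu$ is large, then $u=u_\alpha$ is uniformly small by \eqref{amp}, so $NF(u)-\beta uf(u)\le\frac N2\lambda u^2$. Moreover,
\[
(r^Nu^2)'\ge r^{N-1}\Big(\frac N2u^2-\frac2Nr^2u'^2\Big).
\]
Let $r_0\in(0,R]$ be fixed with $\lambda r_0^2\le Nc_0/2$, and put $Q=P_\beta-\lambda r^Nu^2$. By \eqref{poho},
\begin{equation}\label{Q}
Q'\le r^{N-1}\big[NK-(N-1-\beta)p\psi(p)+c_0\psi(p)^2\big]\qquad\text{on }(0,r_0].
\end{equation}
Choose $a\in(0,A)$ so small that $E(0)\le e_0$ whenever $\alpha\le a\mu^{-1/\gamma}$. For large $\mu$ we have two consequences.
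\begin{enumerate}
\item[(a)] If $\alpha\le a\mu^{-1/\gamma}$, then $Q\le0$ on $[0,r_0]$. Hence $u>0$ on $[0,r_0]$, because $Q=r^NK>0$ at a zero of $u$.
\item[(b)] If $\alpha\le2A\mu^{-1/\gamma}$ and $u>0$ on $[0,r_0]$, then $Q(r_0)\le C\mu^{-N/\gamma}$. Indeed, \eqref{small} holds with $\rho=r_0$. So the bracket in \eqref{Q} is bounded, and it can be positive only for $r\le C\mu^{-1/\gamma}$.
\end{enumerate}
If $\lambda R^2\le Nc_0/2$, then (a) with $r_0=R$ shows that every $u\in\Sm$ has $u(0)>a\mu^{-1/\gamma}$. This proves the last assertion of Theorem \ref{T3}.

\smallskip
\emph{Step 2: a comparison function.} Fix $\zeta_*\in(2\beta,N-2)$, and fix $\lambda'\in(\lambda,\lr)$ which is not a radial eigenvalue. Let $Y\not\equiv0$ solve
\[
(r^{N-1}Y')'+\lambda'r^{N-1}Y=0\quad\text{on }(0,R],\qquad Y(R)=0 .
\]
It is not a multiple of $J_{\lambda'}$, so it is singular at the origin and $-rY'/Y\to N-2$ as $r\to0$. The function $J_{\lambda'}$ has at most $\ell-1$ zeros in $(0,R)$. By Sturm's separation theorem, $Y$ has at most $\ell$ zeros in $(0,R]$. We now fix $r_0$ in Step 1 so small that $Y\neq0$ on $(0,r_0]$ and
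\begin{equation}\label{r0}
-\frac{r_0Y'(r_0)}{Y(r_0)}>\zeta_*,\qquad\lambda r_0^2<\zeta_*\Big(\frac{\zeta_*}2-\beta\Big).
\end{equation}

\smallskip
\emph{Step 3: the choice of $\hat\alpha$.} Let $\eta\in(0,1)$, to be fixed below independently of $\mu$. Define $\hat\alpha$ as the least $\alpha\ge a\mu^{-1/\gamma}$ such that
\[
\min_{[0,r_0]}u_\alpha\le\eta\mu^{-1/(\gamma-2)}.
\]
By \eqref{gap} with $\rho=r_0$, for large $\mu$ this value exists and $\hat\alpha\le2A\mu^{-1/\gamma}$. Write $u=u_{\hat\alpha}$.

If $\hat\alpha=a\mu^{-1/\gamma}$, then (a) applies. Otherwise the minimum equals $\eta\mu^{-1/(\gamma-2)}$, and (b) applies. In both cases $u$ is positive, hence decreasing, on $[0,r_0]$. The inequality $\gamma>2^*$ is equivalent to $N/\gamma>2/(\gamma-2)$. So in both cases, as $\mu\to\infty$,
\[
0<u(r_0)\le\eta\mu^{-1/(\gamma-2)},\qquad Q(r_0)\le o(1)\,u(r_0)^2 .
\]
Put $\zeta=-r_0p(r_0)/u(r_0)>0$. By \eqref{small}, $p(r_0)\to0$, so $K=(\frac12+o(1))p^2$ at $r_0$. Dividing $Q(r_0)$ by $r_0^{N-2}u(r_0)^2$, we get
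\[
\big(\tfrac12+o(1)\big)\zeta^2-\beta\zeta-\lambda r_0^2\le o(1).
\]
By \eqref{r0}, it follows that $\zeta\le\zeta_*$ for large $\mu$.

\smallskip
\emph{Step 4: counting the zeros.} The bounds on $u(r_0)$ and $\zeta$ give $E(r_0)\le C\eta^2\mu^{-2/(\gamma-2)}$, with $C$ independent of $\eta$. On $[r_0,R]$ we have $\mu G(u)\le E(r_0)$, and so $\mu|u|^{\gamma-2}\le C\eta^{2(\gamma-2)/\gamma}$. Fix $\eta$ so small that the coefficient $q$ in \eqref{SL} satisfies $q\le\lambda'$ on $[r_0,R]$.

We also have $D\ge1$ and, by \eqref{r0}, $Du'/u>Y'/Y$ at $r_0$. Normalize the Pr\"ufer angles of $u$ and $Y$ to lie in $(0,\pi)$ at $r_0$. By Sturm's comparison theorem, the angle of $u$ stays strictly below that of $Y$ on $[r_0,R]$. The angle of $Y$ at $R$ is at most $\ell\pi$. Hence $u$ has at most $\ell-1$ zeros in $(0,R]$. This proves \eqref{goal}, and with it Theorem \ref{T3}. \qed

\subsection{Proof of Corollary \ref{C4}}

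Here the right-hand side of \eqref{LE} is $t^{N-1}|V|^{\gamma-2}V$. So $V$ depends only on $\varepsilon\ge0$, and this dependence is $C^1$. Let $\Theta(\varepsilon)\in(0,+\infty]$ be the $\ell$-th zero of $V$. Since $\sigma=\mu^{1/\gamma}\varepsilon^{1/2-1/\gamma}$, the condition $u_\alpha\in\Sm$ reads $\Theta(\varepsilon)=\sigma R$, that is,
\begin{equation}\label{count}
\varepsilon^{1/\gamma-1/2}\,\Theta(\varepsilon)=R\mu^{1/\gamma}.
\end{equation}
By Theorem \ref{T2}, small solutions exist for large $\mu$. By Section \ref{sub}, they satisfy $\varepsilon\to0$ and $\sigma\le C$, uniformly as $\mu\to\infty$. Hence $\Theta(0)<\infty$, and $\Theta$ is positive and of class $C^1$ near $0$.

The left-hand side of \eqref{count} is therefore strictly decreasing on some interval $(0,\varepsilon_0]$. For large $\mu$ all small solutions have $\varepsilon\le\varepsilon_0$, so there is exactly one of them. Together with $u_\mu^{(l)}$, this makes exactly two elements of $\Sm$. \qed

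\end{document}
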